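\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\za}{\triangleleft}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inner}[1]{\langle#1\rangle}

\title{The Classification of Instantons on the\\ Quantum Projective Plane}
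\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all anti-selfdual Hermitian connections on the quantum projective plane, for every rank and charge and every $0<q<1$. They correspond to triples of matrices for which an explicit $3\times 3$ block matrix is a contraction. The consequences include: a Hitchin--Kobayashi correspondence, which makes the framed moduli spaces complex manifolds of the classical dimension once summands of rank zero are excluded; the list of the modules that carry an instanton; families of irreducible monopoles of dimension $4n$ for every $n$; a compactification in which bubbling occurs only at the classical point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The instantons on the four-sphere \cite{ADHM} and on the complex projective plane \cite{Buc86,Don85} all come from finite-dimensional linear algebra. In this paper we prove that the same is true on the quantum projective plane $\CP^2_q$. An instanton is here a Hermitian connection with anti-selfdual curvature on an arbitrary finitely generated projective module over the smooth algebra of $\CP^2_q$. No equivariance is assumed, and $q$ need not be close to $1$. The orientation is the one for which the K\"ahler form is anti-selfdual.

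Gauge theory on $\CP^2_q$ was initiated by D'Andrea and Landi. They found an invariant instanton, or monopole, on each homogeneous line bundle \cite{DL10}. They later found a one-parameter family of rank two and charge one, from which the coaction of $\mathrm{SU}_q(3)$ produces a noncommutative family \cite{DL15}. To our knowledge no other irreducible solutions have appeared, and the set of all solutions has not been determined in any topological class. Constructions of ADHM type are known on deformations of $\R^4$ and $S^4$ \cite{NS98,KKO01,FJ03,BL09,BvS10}, and completeness on the Moyal plane is discussed in \cite{MS09,HN13}. The classical proofs for $\CP^2$ use sheaves on the twistor space. Ours takes place on $\CP^2_q$ itself.

In Sect.~\ref{se:qpp} we write the anti-selfduality equation as a condition on a single commutator. In Sect.~\ref{se:dirac} we couple Dirac operators to an instanton and prove a vanishing theorem. The rank $r$ and the dimensions $k,k'$ of two spaces of zero modes then determine the class of the module in K-theory.

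The main result is Theorem~\ref{thm:main}, in Sect.~\ref{se:inst}. Gauge classes of instantons with invariants $(r,k,k')$ are in bijection with unitary classes of triples $(T_1,T_2,T_3)$ of $k\times k'$ matrices such that $\|T_3\|<1$ and
\begin{equation}\label{eq:M}
M(T):=\begin{pmatrix}0&T_3&-qT_2\\-T_3&0&T_1\\T_2&-T_1&0\end{pmatrix}
\end{equation}
is a contraction with at least $k+k'-r$ singular values equal to $1$. The connection is given by an explicit projection. The idea of recovering matrices from Dirac zero modes and a Green function comes from the reciprocity of Corrigan and Goddard on $\R^4$ \cite{CG84}. We replace their asymptotic analysis by an algebraic identity, an inequality for the Haar state and a count in K-theory.

Sect.~\ref{se:mod} is about moduli spaces. Unlike $\CP^2$, the quantum plane carries non-zero instantons of rank zero, and we show that these are sums of `point instantons' parametrized by a disc. Framed instantons without such summands correspond to stable representations of a $q$-deformed quiver (Theorem~\ref{thm:HK}). This is the analogue of theorems of Donaldson \cite{Don84} and King \cite{Kin89}. For $q\neq1$ the real equations are not the usual moment map equations, and we solve them by a fixed point argument. We also decide which modules carry instantons, and show that the monopoles of \cite{DL10} are the case $n=0$ of a sequence of $4n$-dimensional manifolds of irreducible monopoles. Two routine analytic lemmas are proved in App.~\ref{app}.

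\medskip

\noindent{\bf Notations.}\\
We fix $0<q<1$ and put $[n]:=(q^n-q^{-n})/(q-q^{-1})$. The conjugate transpose of a matrix over a $*$-algebra is written $a^\dag$; for complex matrices and Hilbert space operators we write $a^*$. Inner products are linear in the second entry. Modules are right modules, and operators on an algebra act on matrices entry by entry.

\section{The quantum projective plane and its connections}\label{se:qpp}

\subsection{The symmetries}\label{se:sym}~\\
Our conventions for $\mathrm{SU}_q(3)$ are those of \cite[Sect.~2]{DL10}; see also \cite{KS97}. We denote the rows of the defining matrix by $x_j:=u^1_j$, $y_j:=u^2_j$, $z_j:=u^3_j$. For $i<j$ and $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:minor}
x_ix_j=qx_jx_i\;,\qquad y_iy_j=qy_jy_i\;,\qquad x_iy_j-qx_jy_i=(-q)^{3-l}z_l^*\;.
\end{equation}
The orthogonality relations are
\begin{equation}\label{eq:orth}
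\begin{gathered}
\sum\nolimits_ju^a_j(u^b_j)^*=\sum\nolimits_jq^{2(a-j)}(u^a_j)^*u^b_j=\delta_{ab}\;,\\
\sum\nolimits_a(u^a_i)^*u^a_j=\sum\nolimits_aq^{2(a-j)}u^a_i(u^a_j)^*=\delta_{ij}\;.
\end{gathered}
\end{equation}
The Haar state $\varphi$ is faithful on $C(\mathrm{SU}_q(3))$ and satisfies
\begin{equation}\label{eq:haar}
\varphi(b\,u^a_j)=q^{8-2a-2j}\varphi(u^a_j\,b)\;,\qquad
\varphi\bigl((u^a_i)^*u^a_j\bigr)=\delta_{ij}\,q^{4-2a}/[3]\;.
\end{equation}

An element $a$ has \emph{weight} $(m,h)=(m(a),h(a))$ if $a\za K_1=q^{-m/2}a$ and $a\za K_2=q^{-h/2}a$. Thus $x_j,y_j,z_j$ have weights $(1,0)$, $(-1,1)$, $(0,-1)$. We use the operators
\begin{align*}
ea&:=q^{-1/2}a\za E_1K_1^{-1}\;,& fa&:=q^{-1/2}a\za F_1K_1\;,\\
Xa&:=q^{-1/2}a\za E_2K_2^{-1}\;,& Ya&:=q^{-1/2}a\za F_2K_2\;.
\end{align*}
Their only non-zero values on the $u^a_j$ are $ey_j=x_j$, $fx_j=y_j$, $Xz_j=y_j$ and $Yy_j=z_j$. The operators $e$ and $X$ add $(2,-1)$ and $(-1,2)$ to the weight, while $f$ and $Y$ subtract the same amounts. On elements of weight $(m,h)$,
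\begin{equation}\label{eq:comm}
ef-fe=[m]\;,\qquad XY-YX=[h]\;,\qquad eY=Ye\;,\qquad fX=Xf\;.
\end{equation}
With $\inner{a,b}:=\varphi(a^*b)$ one has
\begin{gather}
X(ab)=(Xa)b+q^{h(a)}a\,Xb\;,\qquad Y(ab)=q^{-h(b)}(Ya)b+a\,Yb\;,\label{eq:leib}\\
X(a^*)=-q(Ya)^*\;,\qquad Y(a^*)=-q^{-1}(Xa)^*\;,\label{eq:star}\\
\inner{a,Xb}=q^{h(a)+1}\inner{Ya,b}\;.\label{eq:adj}
\end{gather}
The same three lines hold with $(e,f,m)$ in place of $(X,Y,h)$.

The word \emph{spin} refers to the action of $e$ and $f$. An element of definite weight killed by $e$ is called a \emph{singlet}, a \emph{doublet} or a \emph{triplet} according as $m=0,1,2$. For a doublet $\tau$ we write $\tau':=f\tau$, so that $e\tau'=\tau$.

We shall need the following consequences of the Peter--Weyl theorem and of the matrix elements listed in \cite[Sect.~2.1]{DL10}. The coordinate algebra is an orthogonal sum of finite-dimensional \emph{blocks} labelled by $(n_1,n_2)\in\N^2$, and the involution exchanges $n_1$ and $n_2$. Each block is an orthogonal sum of \emph{pieces} $(j_1,j_2)$, with $0\leq j_i\leq n_i$.
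\begin{itemize}
\item[(a)] The piece $(j_1,j_2)$ consists of $\frac12(n_1+1)(n_2+1)(n_1+n_2+2)$ copies of the representation of spin $\frac12(j_1+j_2)$. Its vectors killed by $e$ have $h=n_1-n_2-2j_1+j_2$.
\item[(b)] $X$ maps $(j_1,j_2)$ into $(j_1-1,j_2)\oplus(j_1,j_2+1)$, and $Y$ maps it into $(j_1+1,j_2)\oplus(j_1,j_2-1)$. Between non-zero weight spaces, each of these components is a non-zero multiple of a unitary. For fixed spin and weight, its norm is comparable to $q^{-(n_1+n_2)/2}$.
\item[(c)] The component of $XY$ from $(0,0)$ to $(0,0)$ is $[n_1][n_2+2]/[2]$.
\end{itemize}

\subsection{Hermitian modules}~\\
Define Sobolev norms by $\|a\|_s^2:=\sum q^{-s(n_1+n_2)}\|a_{n_1,n_2}\|^2$, where the $a_{n_1,n_2}$ are the components of $a$ in the blocks. Let $\A$ be the space of series $\sum a_{n_1,n_2}$ which involve finitely many spins and weights and have all these norms finite. Let $\B_c\subset\A$ be the space of singlets with $h=c$. Then $\B:=\B_0$ is the algebra of smooth functions on $\CP^2_q$, and $\B_c$ is the smooth version of the line bundle $\Sigma_{0,-c}$ of \cite{DL10}.

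\begin{lemma}\label{le:smooth}
The space $\A$ is a $*$-subalgebra of $C(\mathrm{SU}_q(3))$, stable under $e,f,X,Y$. Left multiplication by an element of $\A$ is bounded for every Sobolev norm. The algebra $\B$ is dense in $C(\CP^2_q)$, and its matrix algebras are closed under holomorphic functional calculus.
\end{lemma}

The proof is in App.~\ref{app}. It follows that $K_0(\B)=K_0(C(\CP^2_q))$, which is free on the classes of $\B$, $\B_{-1}$ and $\B_1$ \cite[Sect.~4]{DL10}. The algebra $C(\CP^2_q)$ is AF \cite{HS02}. Hence a finitely generated projective $\B$-module is determined by its class, and it is zero if its class is a non-positive multiple of $[\B]$.

Up to unitary isomorphism, a \emph{Hermitian module} is $\E=p\B^n$, with $p$ a projection and the pairing $s^\dag\tilde s$. The counit $\epsilon$ restricts to the character of $\B$, called the classical point. The \emph{fibre} of $\E$ is $\epsilon(p)\C^n$, and its dimension $r$ is the \emph{rank}. We put
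$$
\PP:=p\A^n\;,\qquad\inner{w,\tilde w}:=\varphi(w^\dag\tilde w)\;.
$$
The operators $e,f$ act on $\PP$. We let $\E_c$ be the space of singlets in $\PP$ with $h=c$, so that $\E_0=\E$.

Let $\Q_t$ be the module of doublets in $\A$ with $h=t$. By \eqref{eq:orth}, the map $b\mapsto(\sum x_jb_j,\sum z_jb_j)$ and its conjugate version give isomorphisms
\begin{equation}\label{eq:euler}
\B^3\simeq\Q_0\oplus\B_{-1}\;,\qquad\B^3\simeq\Q_{-1}\oplus\B_1\;.
\end{equation}

\subsection{The anti-selfduality equation}\label{se:asd}~\\
A form of type $(1,0)$ or $(0,1)$ in the calculus of \cite{HK06,DL10} is determined by one of its two components. We may therefore identify $\Omega^1$ with the pairs $(\alpha,\beta)$ in $\A$, of weights $(-1,2)$ and $(1,-2)$, such that $f\alpha=e\beta=0$. The differential is $\dd a=(Xa,Ya)$. The selfdual two-forms are the summand of spin one in $\Omega^{1,1}$ \cite[Sect.~3.2]{DL15}. We identify it with the space $\Omega^+$ of triplets with $h=-1$, and set
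$$
\dd^+(\alpha,\beta):=e(X\beta-Y\alpha)\;,\qquad
(\alpha,\beta)\wedge^+(\tilde\alpha,\tilde\beta):=e(\alpha\tilde\beta-q^{-2}\beta\tilde\alpha)\;.
$$
By \eqref{eq:comm} and \eqref{eq:leib}, $\dd^+\dd=0$ and the graded Leibniz rule holds. So $\Omega^+$ is a covariant quotient of the two-forms of the universal prolongation of $\Omega^1$, which is the complex of \cite{HK06}. Spin one occurs only once among these two-forms. Thus $\dd^+$ and $\wedge^+$ are the selfdual parts of the differential and of the product, up to a common constant.\footnote{The relative normalization of $\Omega^{1,0}\wedge\Omega^{0,1}$ and $\Omega^{0,1}\wedge\Omega^{1,0}$ is forced by the Leibniz rule and $\dd^2=0$. The constants in \cite[Prop.~5.1]{DL10} have to be rescaled accordingly.}

The spaces $\Omega^1(\E)$ and $\Omega^+(\E)$ are defined in the same way inside $\PP$. A Hermitian connection differs from the Grassmannian connection $p\,\dd$ by a potential. It is therefore of the form $\nabla s=(X_\nabla s,Y_\nabla s)$, where
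\begin{equation}\label{eq:pot}
X_\nabla w=pXw+aw\;,\qquad Y_\nabla w=pYw+q^{-h(w)-1}a^\dag w\;,
\end{equation}
and $a=pap$ is a matrix over $\A$ of weight $(-1,2)$ with $fa=0$. We use \eqref{eq:pot} for all $w\in\PP$, and from now on we omit the subscript $\nabla$. By substitution, the relations $eY=Ye$, $fX=Xf$ and \eqref{eq:adj} hold on $\PP$, and \eqref{eq:leib} holds for products $wb$ with $b\in\A$. Moreover $X$ and $Y$ change the spin by $\pm\frac12$, and
\begin{equation}\label{eq:herm}
\begin{aligned}
X(w^\dag\tilde w)&=-q(Yw)^\dag\tilde w+q^{-h(w)}w^\dag X\tilde w\;,\\
Y(w^\dag\tilde w)&=-q^{-h(\tilde w)-1}(Xw)^\dag\tilde w+w^\dag Y\tilde w\;.
\end{aligned}
\end{equation}
Let $\Phi$ be the matrix obtained by applying $XY-YX$ to the columns of $p$. Applying \eqref{eq:leib} to $w=pw$, we get $\Phi=p\Phi p$ and
\begin{equation}\label{eq:curv}
(XY-YX)w=[h(w)]\,w+q^{-h(w)}\Phi w\;.
\end{equation}
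The formula for $\dd^+$ defines the covariant derivative $\dd^+:\Omega^1(\E)\to\Omega^+(\E)$, and the selfdual part of the curvature is $\dd^+\nabla s=(e\Phi)s$. Thus $(\E,\nabla)$ is an \emph{instanton} exactly when $e\Phi=0$, that is, when $\Phi$ has entries in $\B$. A \emph{gauge equivalence} is a unitary isomorphism of modules which intertwines the connections.

Instantons can be twisted by line bundles. The module $\E_c\simeq\E\otimes_\B\B_c$ is Hermitian, and has the same space $\PP$ as $\E$, with $h$ replaced by $h-c$. By \eqref{eq:leib} and \eqref{eq:herm}, the operators $(q^{-c}X,Y)$ come from a Hermitian connection on $\E_c$. If $\nabla$ is an instanton, their commutator preserves singlets by \eqref{eq:curv}, so the new connection is an instanton too. The twists of the trivial connection on $\B$ are the monopoles of \cite{DL10}.

\section{Dirac operators and characteristic classes}\label{se:dirac}

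\subsection{Elliptic operators}~\\
Consider finite direct sums of subspaces of $\PP$ of given spin and weight. A \emph{first order operator} between such spaces is one whose entries are linear combinations of words in $e,f,X,Y$, each containing exactly one of the letters $X,Y$. The same expression makes sense for every $(\E,\nabla)$. We call it \emph{elliptic} if, for $(\B,\dd)$, it is bijective on all but finitely many blocks, with inverse of norm $O(q^{(n_1+n_2)/2})$. By \eqref{eq:adj}, the formal adjoint $D^\dag$ of an elliptic operator $D$ is again elliptic.

\begin{lemma}\label{le:fred}
Let $D$ be elliptic. For every Hermitian connection, $D$ and $D^\dag$ have finite-dimensional kernels, and the range of each is the orthogonal complement of the kernel of the other. The index of $D$ depends only on $[\E]\in K_0(\B)$, and is additive.
\end{lemma}

The proof is in App.~\ref{app}.

\subsection{The vanishing theorem}~\\
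For $t\in\Z$ we define the Dirac operator
$$
\D_t(\xi,\eta):=eX\xi-q^{-t}Y\eta\;,\qquad(\xi,\eta)\in\E_{-2-t}\oplus\E_{1-t}\;.
$$
It takes values in the doublets of $\PP$ with $h=-1-t$. These are twisted versions of the operator of \cite{DDL08}. An element of $\ker\D_t$ is called a \emph{zero mode of type $t$}.

\begin{prop}\label{pr:index}
The operators $\D_t$ are elliptic. Put $k:=\ind\D_0$ and $k':=\ind\D_{-1}$. Then
\begin{gather}
[\E]=(r-k-k')[\B]+k[\B_{-1}]+k'[\B_1]\;,\label{eq:class}\\
\ind\D_t=\tfrac12r\,t(t+1)+k(t+1)-k't\;.\label{eq:index}
\end{gather}
\end{prop}

\begin{proof}
Take first $\E=\B$. In the blocks with $n_1-n_2=-2-t$, the operator $eX$ maps the singlets onto the doublets of the piece $(0,1)$. In the blocks with $n_1-n_2=1-t$, the operator $Y$ maps the singlets onto the doublets of the piece $(1,0)$. By (a) these doublets exhaust the target, so $\D_t$ is elliptic and onto by (b). Its kernel consists of the singlets in the block $(-2-t,0)$ or $(0,t-1)$, when one of these exists. The index is therefore $\frac12t(t+1)$.

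The operator $\D_t$ of $\E_c$ is $q^{-c}$ times the operator $\D_{t-c}$ of $\E$. Hence
\begin{equation}\label{eq:indline}
\ind\D_t=\tfrac12(t-c)(t-c+1)\qquad\textup{for}\quad\E=\B_c\;.
\end{equation}
This gives both formul{\ae} for the three generators of $K_0(\B)$, and additivity gives them in general.
\end{proof}

We call $k,k'$ the \emph{charges} of $\E$. Evaluation on the generators shows that $k-k'$ and $k$ are the first and second Chern numbers of \cite[Sect.~4]{DL10}.

\begin{prop}\label{pr:van}
For an instanton, $\D_t$ is surjective for every $t\in\Z$. In particular $k=\dim\ker\D_0$ and $k'=\dim\ker\D_{-1}$.
\end{prop}

\begin{proof}
Let $\tau$ be a doublet, with $h=-1-t$, orthogonal to the range. By \eqref{eq:adj}, the vectors $X\tau$ and $Y\tau'$, which have $m=0$, are orthogonal to all singlets. So they have spin one. For a vector $w$ of spin one with $m=0$ we have $efw=few=[2]w$, whence
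$$
\|fw\|^2=q^{-1}[2]\,\|w\|^2\;,\qquad\|ew\|^2=q^3[2]\,\|w\|^2\;.
$$
These apply to $X\tau'=fX\tau$ and $Y\tau=eY\tau'$. Next, \eqref{eq:adj} and \eqref{eq:curv} give, for any $w$ of definite weight,
$$
q^{2h(w)+1}\|Yw\|^2-q^{-3}\|Xw\|^2=\inner{w,\Phi w}+q^{h(w)}[h(w)]\,\|w\|^2\;.
$$
Since $\Phi$ commutes with $e$ and $f$, we have $\inner{\tau',\Phi\tau'}=q^{-2}\inner{\tau,\Phi\tau}$, and likewise $\|\tau'\|^2=q^{-2}\|\tau\|^2$. The choices $w=\tau$ and $w=\tau'$ now yield
\begin{align*}
q^{2h+4}[2]\,\|Y\tau'\|^2-q^{-3}\|X\tau\|^2&=\inner{\tau,\Phi\tau}+q^h[h]\,\|\tau\|^2\;,\\
q^{2h+5}\|Y\tau'\|^2-q^{-2}[2]\,\|X\tau\|^2&=\inner{\tau,\Phi\tau}+q^{h+1}[h+1]\,\|\tau\|^2\;.
\end{align*}
The curvature drops out of the difference, which reads
$$
q^{2h+3}\|Y\tau'\|^2+q^{-1}\|X\tau\|^2+q^{2h+1}\|\tau\|^2=0\;.
$$
So $\tau=0$, and Lemma~\ref{le:fred} applies.
\end{proof}

\subsection{The Atiyah--Hitchin--Singer complex}~\\
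The analogues of the twistor spinors form two three-dimensional spaces of doublets,
$$
\T_0:=\mathrm{span}\{x_j\}\subset\Q_0\;,\qquad\T_{-1}:=\mathrm{span}\{y_j^*\}\subset\Q_{-1}\;.
$$
We have $x_j'=y_j$ and $(y_j^*)'=-q^{-1}x_j^*$. Every $\tau\in\T_t$ satisfies
\begin{equation}\label{eq:tw}
Y\tau=0\;,\qquad X\tau'=0\;,\qquad X\tau\textup{ and }Y\tau'\textup{ are singlets}.
\end{equation}
For $(\xi,\eta)$ in the domain of $\D_t$, the pair $(\eta\tau',\xi\tau)$ lies in $\Omega^1(\E)$. By \eqref{eq:tw} we have $eX(\xi\tau)=(eX\xi)\tau$ and $eY(\eta\tau')=Y(\eta\tau)=q^{-t}(Y\eta)\tau$. Thus, for any connection,
\begin{equation}\label{eq:dplus}
\dd^+(\eta\tau',\xi\tau)=\D_t(\xi,\eta)\,\tau\;.
\end{equation}

An instanton defines a complex $\E\xrightarrow{\nabla}\Omega^1(\E)\xrightarrow{\dd^+}\Omega^+(\E)$, the analogue of the one in \cite{AHS78}. We denote its cohomology spaces by $\mathrm H^0,\mathrm H^1,\mathrm H^2$.

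\begin{prop}\label{pr:ahs}
For an instanton, $\mathrm H^2=0$ and $\dim\mathrm H^0-\dim\mathrm H^1=r-k-k'$.
\end{prop}

\begin{proof}
Let $\omega\in\Omega^+(\E)$. The elements $\rho_j:=\omega x_j^*+q^3[2]^{-1}(f\omega)y_j^*$ are doublets with $h=-1$, and $\omega=\sum_jq^{2-2j}\rho_jx_j$ by \eqref{eq:orth}. Each $\rho_j$ is in the range of $\D_0$, so $\omega$ is in the range of $\dd^+$ by \eqref{eq:dplus}.

Consider $D:=(\nabla^\dag,\dd^+):\Omega^1(\E)\to\E\oplus\Omega^+(\E)$. For the monopole $\B_c$ it preserves the blocks. By (a), the pieces which can occur are as follows:
$$
\begin{array}{c|ccc}
n_1-n_2&\E&\Omega^1(\E)&\Omega^+(\E)\\ \hline
c&(0,0)&(1,0),\;(0,1)&(1,1)\\
c+3&&(1,0)&(2,0)\\
c-3&&(0,1)&(0,2)
\end{array}
$$
Let $c=0$. In the last two rows, $D$ is $-eY$ and $eX$. In the first row, split the one-forms into the range of $\dd$ and its complement. Then $\dd^\dag$ vanishes on the second summand and $\dd^+$ on the first. Each of the two operators is a multiple of a unitary on the remaining summand, by covariance, and its norm is bounded below by (b). So $D$ is elliptic.

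For $c=0,\pm1$, the source and target of $D$ have equal dimension in every block, except for the block $(0,0)$ when $c=0$. So the index is $-1$ for $\B$ and $0$ for $\B_{\pm1}$. By \eqref{eq:class}, $\ind D=k+k'-r$ in general.

For an instanton, $D^\dag(s,\omega)=\nabla s+(\dd^+)^\dag\omega$ is an orthogonal sum, and $(\dd^+)^\dag$ is injective. Hence $\ker D^\dag=\mathrm H^0$. Lemma~\ref{le:fred} also gives $\ker\dd^+=\ker D\oplus\nabla\E$, so $\ker D\simeq\mathrm H^1$.
\end{proof}

\section{Instantons}\label{se:inst}

\subsection{From matrices to connections}~\\
An \emph{ADHM datum} consists of a finite-dimensional Hilbert space $N$, finite-dimensional vector spaces $V,V'$, and an element
$$
\sigma\in\bigl(\mathrm{Hom}(N,V)\otimes\T_0\bigr)\oplus\bigl(\mathrm{Hom}(N,V')\otimes\T_{-1}\bigr)
$$
such that
\begin{equation}\label{eq:adhm}
\sigma\sigma'^\dag=0\;,\qquad G:=\sigma\sigma^\dag\ \textup{ is invertible over }\A\;.
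\end{equation}
Here we choose bases, orthonormal in $N$, and view $\sigma$ as a matrix whose $i$-th row has entries in $\T_{t_i}$, with $t_i\in\{0,-1\}$. An isomorphism of data is a unitary on $N$ together with linear isomorphisms on $V$ and $V'$, intertwining the matrices $\sigma$.

Applying $f$ to the first equation in \eqref{eq:adhm} gives $\sigma'\sigma'^\dag=G$, while $eG=-q\cdot q\,\sigma\sigma'^\dag=0$. So the entries of $G$ and $G^{-1}$ are singlets, with $h=t_i-t_j$ in position $(i,j)$. For doublets $\tau,\tilde\tau$ and a singlet $g$, the element $\tau^*g\tilde\tau+\tau'^*g\tilde\tau'$ is a singlet. Therefore
\begin{equation}\label{eq:proj}
p:=1-\sigma^\dag G^{-1}\sigma-\sigma'^\dag G^{-1}\sigma'
\end{equation}
is a projection over $\B$, with $\sigma p=\sigma'p=0$.

\begin{prop}\label{pr:adhm}
The Grassmannian connection on $\E:=p(N\otimes\B)$ is an instanton, with charges $k=\dim V$, $k'=\dim V'$ and rank $\dim N-2k-2k'$.
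\end{prop}

\begin{proof}
The map $b\mapsto(pb,\sigma b)$ is an isomorphism $N\otimes\B\to\E\oplus\bigoplus_i\Q_{t_i}$. With \eqref{eq:euler} and \eqref{eq:class}, this gives the rank and charges. Put
\begin{equation}\label{eq:modes}
\xi:=q^{-1}p\,(X\sigma)^\dag\,\mathrm{diag}(q^{-t_i})\,G^{-1}\;,\qquad\eta:=q\,p\,(Y\sigma')^\dag G^{-1}\;.
\end{equation}
By \eqref{eq:tw}, the $i$-th columns $(\xi_i,\eta_i)$ lie in the domain of $\D_{t_i}$. Differentiating \eqref{eq:proj}, and using \eqref{eq:tw} and $p\sigma^\dag=p\sigma'^\dag=0$, we find
\begin{equation}\label{eq:nablap}
\nabla(p\nu)=(\eta\sigma'\nu,\,\xi\sigma\nu)\;,\qquad\nu\in N\;.
\end{equation}
Hence $e\Phi=\D(\xi,\eta)\sigma$ by \eqref{eq:dplus}, where $\D(\xi,\eta)$ has columns $\D_{t_i}(\xi_i,\eta_i)$. Multiplication on the right by $p$ gives $e\Phi=0$.
\end{proof}

Multiplying the last identity by $\sigma^\dag G^{-1}$, we see that the columns of \eqref{eq:modes} are zero modes.

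\subsection{The conformal Laplacian}~\\
We shall recover $N$ from an instanton as the space of solutions of \eqref{eq:nablap}. Its inner product will come from inverting the operator
$$
L:=([2]-ef)XY+[1-h]
$$
on singlets. On vectors with $m=0$, the factor $[2]-ef$ vanishes in spin one and equals $[2]$ in spin zero. By (c), $L$ acts on the singlets of the block $(n_1,n_2)$ as
\begin{equation}\label{eq:spec}
[n_1][n_2+2]+[1-n_1+n_2]=[n_1+1][n_2+1]\;.
\end{equation}
So $L$ is a bijection of each $\B_c$, and commutes with the involution.

Fix an instanton and finitely many zero modes $(\xi_i,\eta_i)$, of types $t_i\in\{0,-1\}$. They define a positive matrix of singlets,
$$
R_{ij}:=q^{t_i+t_j}\bigl(q^2\xi_i^\dag\xi_j+q^{-2}\eta_i^\dag\eta_j\bigr)\in\B_{t_i-t_j}\;.
$$
Let $\mathcal N$ be the vector space of pairs $\nu=(s,\tau)$, with $s\in\E$ and $\tau$ a column with entries $\tau_i\in\T_{t_i}$, such that
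\begin{equation}\label{eq:N}
Xs=\sum\nolimits_i\eta_i\tau_i'\;,\qquad Ys=\sum\nolimits_i\xi_i\tau_i\;.
\end{equation}
Given a matrix $g=g^\dag$ with $g_{ij}\in\B_{t_i-t_j}$, we define
\begin{align*}
H(\nu,\tilde\nu)&:=s^\dag\tilde s+\tau^\dag g\tilde\tau+\tau'^\dag g\tilde\tau'\in\B\;,\\
\kappa_j(\nu)&:=s^\dag\xi_j+q^{-t_j}\sum\nolimits_i\bigl\{Y(\tau_i^*g_{ij})+\tau_i'^*\,fYg_{ij}\bigr\}\;,\\
\lambda_j(\nu)&:=s^\dag\eta_j+\sum\nolimits_i\bigl\{X(\tau_i'^*g_{ij})+q^{-t_i-1}\tau_i^*\,eXg_{ij}\bigr\}\;.
\end{align*}

\begin{lemma}\label{le:key}
The pair $(\kappa_j(\nu),\lambda_j(\nu))$ lies in the domain of the operator $\D_{t_j}$ of the trivial connection on $\B$, and
\begin{align}
\D_{t_j}\bigl(\kappa_j(\nu),\lambda_j(\nu)\bigr)&=\sum\nolimits_iq^{-t_i-t_j}\,\tau_i'^*\,(R_{ij}-Lg_{ij})\;,\label{eq:key1}\\
YH(\nu,\tilde\nu)&=\sum\nolimits_j\kappa_j(\nu)\tilde\tau_j-q^{-1}\sum\nolimits_i\tau_i'^*\lambda_i(\tilde\nu)^*\;.\label{eq:key2}
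\end{align}
\end{lemma}

\begin{proof}
Fix $i,j$ and abbreviate $a=t_i$, $b=t_j$, $g=g_{ij}$, $\tau=\tau_i$, $\rho=\tau_i'^*$. The weights of $\tau^*$ and $\rho$ are $(-1,-a)$ and $(1,-a-1)$. By \eqref{eq:star} and \eqref{eq:tw},
$$
e\tau^*=-q\rho\;,\qquad f\rho=-q^{-1}\tau^*\;,\qquad X\tau^*=Y\rho=0\;,
$$
and $X\rho$ is a singlet. Hence
$$
eY(\tau^*g)=-q\rho\,Yg=-e(\rho\,fYg)\;,\qquad
fX(\rho g)=-q^{-a-1}\tau^*Xg=-q^{-a-1}f(\tau^*eXg)\;.
$$
So $\kappa_j$ and $\lambda_j$ are singlets. They have $h=-2-b$ and $h=1-b$, as required.

By \eqref{eq:herm} and \eqref{eq:N},
$$
eX(s^\dag\xi_j)=q^2\sum\nolimits_i\tau_i'^*\xi_i^\dag\xi_j+s^\dag eX\xi_j\;,\qquad
Y(s^\dag\eta_j)=-q^{b-2}\sum\nolimits_i\tau_i'^*\eta_i^\dag\eta_j+s^\dag Y\eta_j\;.
$$
Since $(\xi_j,\eta_j)$ is a zero mode, these give the term with $R$ in \eqref{eq:key1}. For the terms with $g$, the relations \eqref{eq:comm} and \eqref{eq:leib} give
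\begin{align*}
eXY(\tau^*g)&=YeX(\tau^*g)+q[b]\rho g=-q^{1-a}\rho\,YXg+q^{-a-1}Y(\tau^*eXg)+q[b]\rho g\;,\\
eX(\rho\,fYg)&=(X\rho)Yg+q^{-a}\rho\,efXYg\;,\\
YX(\rho g)&=X(\rho\,Yg)+[b+1]\rho g=(X\rho)Yg+q^{-a-1}\rho\,XYg+[b+1]\rho g\;.
\end{align*}
The contribution of $g$ to \eqref{eq:key1} is therefore
$$
q^{-b}\rho\,\bigl\{-q^{1-a}YX-q^{-a-1}XY+q^{-a}efXY+q[b]-[b+1]\bigr\}g\;.
$$
Use $YXg=XYg-[a-b]g$, together with $q[b]-[b+1]=-q^{-b}$ and $q^h-q[h]=[1-h]$. The expression becomes $-q^{-a-b}\rho\,Lg$, which proves \eqref{eq:key1}.

With indices restored, \eqref{eq:herm}, \eqref{eq:tw} and \eqref{eq:star} give
\begin{align*}
YH(\nu,\tilde\nu)&=\sum\nolimits_j\bigl\{s^\dag\xi_j+q^{-t_j}Y(\tau^\dag g)_j\bigr\}\tilde\tau_j
+\sum\nolimits_i\tau_i'^*\bigl\{-q^{-1}\eta_i^\dag\tilde s+Y(g\tilde\tau')_i\bigr\}\;,\\
-q^{-1}\lambda_i(\tilde\nu)^*&=-q^{-1}\eta_i^\dag\tilde s+Y(g\tilde\tau')_i-\sum\nolimits_jq^{-t_j}(fYg_{ij})\tilde\tau_j\;.
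\end{align*}
The terms with $fYg_{ij}$ cancel on the right of \eqref{eq:key2}, and the identity follows.
\end{proof}

\begin{prop}\label{pr:pos}
Suppose that the zero modes of each type are linearly independent, and let $g:=L^{-1}R$. Then $H$ takes values in $\C$ and is a positive definite inner product on $\mathcal N$.
\end{prop}

\begin{proof}
For the trivial connection, $\D_0$ and $\D_{-1}$ are injective. So $\kappa_j=\lambda_j=0$ by \eqref{eq:key1}, and $YH=0$ by \eqref{eq:key2}. By (c), an element of $\B$ killed by $Y$ is constant. Using \eqref{eq:adj} for $e$ and $f$, we obtain
$$
H(\nu,\nu)=\varphi(H(\nu,\nu))=\|s\|^2+(1+q^{-2})\,\varphi(\tau^\dag g\tau)\;.
$$
It remains to show that $\varphi(\tau^\dag g\tau)>0$ when $\tau\neq0$.

Split $\tau$ into its parts $\tau_{(t)}$ of type $t=0,-1$, and split $R$ accordingly. Put
$$
J_{tt'}:=\varphi\bigl(\tau_{(t)}^\dag R_{(tt')}\tau_{(t')}\bigr)\;,\qquad
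J^0_t:=\varphi\bigl(\tau_{(t)}^\dag\,\varphi(R_{(tt)})\,\tau_{(t)}\bigr)\;.
$$
The complex matrix $\varphi(R_{(tt)})$ is the Gram matrix of independent vectors, so $J^0_t>0$ when $\tau_{(t)}\neq0$. By \eqref{eq:haar}, the functional $b\mapsto\varphi(\tau_i^*b\,\tau_j)$ vanishes on the blocks with $n_1+n_2>2$. In the remaining blocks, \eqref{eq:spec} shows that $L$ has the eigenvalues $1$ and $[2]^2$ on $\B$, and the eigenvalue $[2]$ on $\B_{\pm1}$. Since $[2]^2-1=[3]$,
\begin{equation}\label{eq:J}
\varphi(\tau^\dag g\tau)=[2]^{-2}\sum\nolimits_t\bigl([3]J^0_t+J_{tt}\bigr)+[2]^{-1}\bigl(J_{0,-1}+J_{-1,0}\bigr)\;.
\end{equation}

We next bound $J_{tt}$ in terms of $J^0_t$. From \eqref{eq:orth} and \eqref{eq:haar},
$$
\sum\nolimits_aq^{4a-8}\varphi\bigl((u^a_i)^*b\,u^a_j\bigr)=\delta_{ij}\varphi(b)\;,\qquad
\sum\nolimits_aq^{8-2a}\varphi\bigl(u^a_i\,b\,(u^a_j)^*\bigr)=q^{2j}\delta_{ij}\varphi(b)\;.
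$$
Take $b=R_{(tt)}$ and contract with the coefficients of $\tau_{(t)}$, using the first identity for $t=0$ and the second for $t=-1$. The term $a=3$ is non-negative. The terms $a=1,2$ are multiples of $J_{tt}$, because $\varphi(\tau_{(t)}'^\dag R_{(tt)}\tau_{(t)}')=q^{-2}J_{tt}$. The right hand sides are multiples of $J^0_t$, by \eqref{eq:haar}. The resulting inequalities are
$$
(q^{-4}+q^{-2})J_{0,0}\leq q^{-2}[3]J^0_0\;,\qquad(q^6+q^4)J_{-1,-1}\leq q^4[3]J^0_{-1}\;.
$$
With $c_0:=q^{-1}$ and $c_{-1}:=q$, both say that $c_t[2]J_{tt}\leq[3]J^0_t$.

Let $\hat\tau$ have the parts $c_t^{1/2}\tau_{(t)}$. Since $c_0c_{-1}=1$ and $c_t[2]=c_t^2+1$, equation \eqref{eq:J} becomes
$$
\varphi(\tau^\dag g\tau)=[2]^{-1}\varphi(\hat\tau^\dag R\hat\tau)+[2]^{-2}\sum\nolimits_t\bigl([3]J^0_t-c_t^2J_{tt}\bigr)
\geq\frac{[3]}{[2]^2}\sum\nolimits_t\Bigl(1-\frac{c_t}{[2]}\Bigr)J^0_t\;.
$$
The last sum is positive because $c_t<[2]$.
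\end{proof}

\subsection{From connections to matrices}

\begin{thm}\label{thm:compl}
Prop.~\ref{pr:adhm} gives a bijection from isomorphism classes of ADHM data to gauge classes of instantons. It is compatible with direct sums.
\end{thm}

\begin{proof}
Let $(\E,\nabla)$ be an instanton. Put $V:=\ker\D_0$ and $V':=\ker\D_{-1}$, and take for $(\xi_i,\eta_i)$ bases of these spaces. The columns $\tau$ form a space of dimension $3(k+k')$. By \eqref{eq:dplus} each of them defines a class in $\mathrm H^1$, and \eqref{eq:N} is solvable exactly when this class is zero. Thus $\mathcal N$ is finite-dimensional and, by Prop.~\ref{pr:ahs},
\begin{equation}\label{eq:dimN}
\dim\mathcal N\geq\dim\mathrm H^0+3(k+k')-\dim\mathrm H^1=r+2k+2k'\;.
\end{equation}
Choose a basis of $\mathcal N$ orthonormal for the inner product of Prop.~\ref{pr:pos}. Let $\Psi$ and $\sigma$ be the matrices whose columns are the components $s$ and $\tau$ of the basis vectors. Orthonormality means that
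\begin{equation}\label{eq:unit}
\Psi^\dag\Psi+\sigma^\dag g\sigma+\sigma'^\dag g\sigma'=1\;.
\end{equation}
Hence the module map
$$
\mathcal N\otimes\B\to\E\oplus\Q_0^k\oplus\Q_{-1}^{k'}\;,\qquad b\mapsto(\Psi b,\sigma b)\;,
$$
has the left inverse $(s,\tau)\mapsto\Psi^\dag s+\sigma^\dag g\tau+\sigma'^\dag g\tau'$. By \eqref{eq:euler} and \eqref{eq:class}, the target has class $(r+2k+2k')[\B]$. By \eqref{eq:dimN}, the cokernel is a projective module whose class is a non-positive multiple of $[\B]$, so it vanishes. The two maps are thus mutually inverse, and \eqref{eq:dimN} is an equality.

In particular $\sigma\sigma^\dag g\tau+\sigma\sigma'^\dag g\tau'=\tau$ for every $\tau\in\Q_0^k\oplus\Q_{-1}^{k'}$. Apply this to the columns of the block diagonal matrix $\theta$ with $k$ blocks $(x_1,x_2,x_3)$ and $k'$ blocks $(qy_1^*,y_2^*,q^{-1}y_3^*)$. By \eqref{eq:orth}, $\theta\theta^\dag=\theta'\theta'^\dag=1$ and $\theta\theta'^\dag=0$. Multiplying on the right by $\theta^\dag$ and by $\theta'^\dag$, we get $\sigma\sigma^\dag g=1$ and $\sigma\sigma'^\dag g=0$. Since $g$ is self-adjoint, it is invertible, and $\sigma$ is an ADHM datum with $G^{-1}=g$.

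By \eqref{eq:unit} the projection of this datum is $\Psi^\dag\Psi$, and $\Psi$ is a unitary from its range onto $\E$. For $b$ in that range we have $\sigma b=\sigma'b=0$, so
$$
\nabla(\Psi b)=(\eta\sigma'b,\xi\sigma b)+\Psi\,\dd b=\Psi\,\dd b\;.
$$
Thus $\nabla$ is gauge equivalent to the Grassmannian connection, and the correspondence is surjective.

The datum just constructed depends, up to isomorphism, only on the gauge class. To prove injectivity, we start from a datum $\sigma$ and check that the construction returns it. Apply Lemma~\ref{le:key} to the zero modes \eqref{eq:modes}, with $g=G^{-1}$. By \eqref{eq:nablap}, each $\nu\in N$ gives an element $(p\nu,\sigma\nu)$ of $\mathcal N$. On such elements $H(\nu,\tilde\nu)=\inner{\nu,\tilde\nu}$, by \eqref{eq:proj}. Letting $\nu$ run through a basis, we get matrices of singlets $\kappa,\lambda$, and \eqref{eq:key2} reads
$$
\kappa\sigma=q^{-1}\sigma'^\dag\lambda^\dag\;.
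$$
Multiply on the left by $p$ or by $\sigma$, and on the right by $\sigma^\dag G^{-1}$. This gives $p\kappa=0$ and $\sigma\kappa=0$, and then $\sigma'\kappa=f(\sigma\kappa)=0$. So $\kappa=0$ by \eqref{eq:proj}, and hence $\lambda=0$. Since $\sigma'^\dag$ has a left inverse, \eqref{eq:key1} now gives
$$
L(G^{-1})=R\;.
$$
If a complex vector $v$ defines a linear relation among the zero modes of one type, then $v^*Rv=0$. Thus $v^*G^{-1}v=0$, and $v=0$. By Props.~\ref{pr:van} and \ref{pr:adhm}, the columns of \eqref{eq:modes} are therefore bases of $\ker\D_0$ and $\ker\D_{-1}$. The map $N\to\mathcal N$ is an isometry for the inner product of Prop.~\ref{pr:pos}, and both spaces have dimension $r+2k+2k'$. It is the required isomorphism of data.

Compatibility with direct sums is clear from \eqref{eq:proj}.
\end{proof}

\subsection{The classification}~\\
It remains to solve \eqref{eq:adhm}. Write
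\begin{equation}\label{eq:sigma}
\sigma=\begin{pmatrix}\sum_ja_jx_j\\[2pt]\sum_jq^{2-j}c_jy_j^*\end{pmatrix}\;,\qquad
\sigma'=\begin{pmatrix}\sum_ja_jy_j\\[2pt]-\sum_jq^{1-j}c_jx_j^*\end{pmatrix}\;,
\end{equation}
with $a_j:N\to V$ and $c_j:N\to V'$. The only linear relations within each of the families $x_iy_j^*$, $y_i^*x_j$, $x_ix_j$, $y_iy_j$ are those in \eqref{eq:minor} and \eqref{eq:orth}. Indeed, in each case the relations form a proper subcomodule of a sum of two inequivalent irreducibles. So $\sigma\sigma'^\dag=0$ is equivalent to
$$
a_ia_j^*=\delta_{ij}G_1\;,\qquad c_ic_j^*=\delta_{ij}G_2\;,\qquad a_ic_i^*=0\;,\qquad a_jc_i^*=-q^{1+i-j}a_ic_j^*\quad(i<j)\;,
$$
for some complex matrices $G_1,G_2$. These are the diagonal blocks of $G$. When $G$ is invertible, there are unique inner products on $V$ and $V'$ for which $G_1=1$ and $G_2=1$. The last two conditions say that $(a_ic_j^*)=M(T)$, as in \eqref{eq:M}, for some $T_1,T_2,T_3:V'\to V$. The Gram matrix $\Gamma$ of $(a_1,a_2,a_3,c_1,c_2,c_3)$ and the matrix $G$ are then, by \eqref{eq:minor},
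\begin{equation}\label{eq:gram}
\Gamma=\begin{pmatrix}1&M(T)\\M(T)^*&1\end{pmatrix}\;,\qquad
G=\begin{pmatrix}1&Z\\Z^\dag&1\end{pmatrix}\;,\qquad Z:=qT_1z_1^*+qT_2z_2^*+T_3z_3^*\;.
\end{equation}
Classically $G$ must be invertible at every point of $\CP^2$. For $q<1$ one point suffices.

\begin{lemma}\label{le:nondeg}
Suppose $\|M(T)\|\leq1$. Then $G$ is invertible if and only if $\|T_3\|<1$.
\end{lemma}

\begin{proof}
Since $\Gamma\geq0$, it is a Gram matrix, so $G=\sigma\sigma^\dag\geq0$ and $\|Z\|\leq1$. By Lemma~\ref{le:smooth}, $G$ is invertible exactly when $\|Z\|<1$. As $\epsilon(Z)=T_3$, the condition is necessary.

Suppose that $\|T_3\|<1=\|Z\|$. Then $Z^\dag Z$ has the eigenvalue $1$ in an irreducible representation of $C(\CP^2_q)$ other than $\epsilon$. By \cite[Sect.~4 and App.~D]{DL10} there are two such representations. Both are restrictions of representations on a space $\ell^2(\N)\otimes\mathcal H$ of the form
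$$
z_3(|n\rangle\otimes\psi)=s_{n+1}|n+1\rangle\otimes\psi\;,\qquad z_j(|n\rangle\otimes\psi)=q^n|n\rangle\otimes w_j\psi\quad(j=1,2)\;.
$$
Here $s_n:=\sqrt{1-q^{2n}}$, $w_1=w_1^*$, and $w_1^2+w_2w_2^*=q^2w_1^2+w_2^*w_2=1$. Put $S:=T_1\otimes w_1+T_2\otimes w_2^*$. Multiply $M(T)$ on the right by the isometry $(w_2^*,-w_1,0)^t$, or on the left by the coisometry $(-w_2^*,qw_1,0)$. This gives
$$
S^*S+T_3^*T_3\leq1\;,\qquad q^2SS^*+T_3T_3^*\leq1\;.
$$
There are unit vectors $u=(u_n)$ and $v=(v_n)$ with $\inner{u,Zv}=1$. We write this number in two ways:
\begin{align*}
1&=\sum\nolimits_n\bigl\langle(q^{n+1}u_n,\,s_nu_{n-1}),(Sv_n,\,T_3v_n)\bigr\rangle\\
&=\sum\nolimits_n\bigl\langle(qS^*u_n,\,T_3^*u_n),(q^nv_n,\,s_{n+1}v_{n+1})\bigr\rangle\;.
\end{align*}
Each line is the inner product of two sequences of norm at most one, which must therefore coincide. So $Sv_n=q^{n+1}u_n$ and $S^*u_n=q^{n-1}v_n$. Computing $\inner{u_n,Sv_n}$ from both, we get $\|v_n\|=q\|u_n\|$ for all $n$. This contradicts $\|u\|=\|v\|=1$.
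\end{proof}

\begin{thm}\label{thm:main}
The charges of an instanton on $\CP^2_q$ are non-negative. For $r,k,k'\geq0$, the set $\M(r,k,k')$ of gauge classes of instantons of rank $r$ and charges $k,k'$ is in bijection with the set of $\mathrm U(k)\times\mathrm U(k')$-orbits of triples of $k\times k'$ matrices satisfying
\begin{equation}\label{eq:cond}
\|M(T)\|\leq1\;,\qquad\dim\ker\bigl(1-M(T)^*M(T)\bigr)\geq k+k'-r\;,\qquad\|T_3\|<1\;.
\end{equation}
The instanton attached to $T$ is the Grassmannian connection of \eqref{eq:proj}, where $\sigma$ is given by \eqref{eq:sigma} for any maps $a_j,c_j$ on $\C^{r+2k+2k'}$ with Gram matrix $\Gamma$.
\end{thm}

\begin{proof}
The first assertion is in Prop.~\ref{pr:van}. Maps $a_j,c_j$ on $N$ with Gram matrix $\Gamma$ exist if and only if $\Gamma\geq0$ and $\operatorname{rank}\Gamma\leq\dim N$, and they are then unique up to a unitary of $N$. For $\dim N=r+2k+2k'$ these are the first two conditions in \eqref{eq:cond}. The rest follows from Theorem~\ref{thm:compl} and Lemma~\ref{le:nondeg}.
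\end{proof}

\section{Moduli spaces}\label{se:mod}
Moduli spaces are given the topology that comes from the matrices.

\subsection{Compactification}~\\
The first two conditions in \eqref{eq:cond} define a compact set. Let $\overline\M(r,k,k')$ be its quotient by $\mathrm U(k)\times\mathrm U(k')$. It contains $\M(r,k,k')$ as an open subset.

\begin{prop}
One has $\overline\M(r,k,k')=\bigsqcup_{j=0}^{\min(k,k')}\M(r,k-j,k'-j)$.
\end{prop}

\begin{proof}
If $\|T_3\|=1$, there are unit vectors with $T_3v=u$ and $T_3^*u=v$. The first two columns of the contraction $M(T)$ force $T_1v=T_2v=0$, and its first two rows force $T_1^*u=T_2^*u=0$. So $T$ is, in a unique way, the sum of $j$ copies of the scalar triple $(0,0,1)$ and of a triple with $\|T_3\|<1$. Each copy contributes $2$ to the dimension in \eqref{eq:cond}.
\end{proof}

The classical Uhlenbeck strata have an additional factor $\mathrm{Sym}^j\CP^2$, which records where the curvature concentrates. Here the only degenerate datum is $(0,0,1)$, for which $G$ is singular at the classical point.

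For $k=k'=1$, the function $T\mapsto\|M(T)\|$ is a norm on $\C^3$. So $\overline\M(2,1,1)$ is a closed cone over the ordinary $\CP^2$, and $\M(2,1,1)$ is obtained by deleting a single point of its base. Classically the whole base is deleted \cite{Buc86,Don85}. The rest of the base is $\M(1,1,1)$, which consists of instantons of rank one.

\subsection{Framed instantons}~\\
A \emph{framing} is a unitary identification of the fibre of $\E$ with $W:=\C^r$. By \eqref{eq:sigma}, the fibre is the common kernel of $a_1,a_2,c_1,c_2$. Put
\begin{gather*}
d:=T_3^*\;,\qquad\gamma:=(1-d^*d)^{-1}\;,\qquad\gamma':=(1-dd^*)^{-1}\;,\\
B_i:=\gamma^{1/2}T_i\gamma'^{1/2}\quad(i=1,2)\;,\qquad I:=\gamma^{1/2}a_3|_W\;,\qquad J:=(c_3|_W)^*\gamma'^{1/2}\;.
\end{gather*}
Thus $B_i:V'\to V$, $d:V\to V'$, $I:W\to V$ and $J:V'\to W$. The Gram matrix of $(a_3|_W,c_3|_W)$ is the Schur complement in $\Gamma$ of the block belonging to $a_1,c_2,a_2,c_1$. That block is the direct sum of the two matrices $\bigl(\begin{smallmatrix}1&\pm T_3\\\pm T_3^*&1\end{smallmatrix}\bigr)$, so the Schur complement is
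$$
\begin{pmatrix}1-T_1\gamma'T_1^*-T_2\gamma'T_2^*&qT_1d\gamma T_2-T_2d\gamma T_1\\
*&1-T_1^*\gamma T_1-q^2T_2^*\gamma T_2\end{pmatrix}\;.
$$
Introduce the row $B:=(B_1,B_2)$ and the column $C:=(B_1,qB_2)^t$. By Theorem~\ref{thm:compl} and Lemma~\ref{le:nondeg}, framed instantons correspond to the $\mathrm U(k)\times\mathrm U(k')$-orbits of quintuples $(B_1,B_2,d,I,J)$, with $\|d\|<1$, such that
\begin{gather}
qB_1dB_2-B_2dB_1=IJ\;,\label{eq:cx}\\
BB^*+II^*=\gamma\;,\qquad C^*C+J^*J=\gamma'\;.\label{eq:real}
\end{gather}
Equation \eqref{eq:cx} deforms King's equation for bundles on the blown-up plane \cite{Kin89,NY08}.

A \emph{subrepresentation} of a quintuple is a pair of subspaces $S\subset V$, $S'\subset V'$ with $B_iS'\subset S$ and $dS\subset S'$. If $JS'=0$, it is a quintuple with $W=0$, which we call an \emph{unframed subrepresentation}. If $\im I\subset S$, the quotient is a quintuple with $W=0$, which we call an \emph{unframed quotient} and identify with the orthogonal complement. We say that a quintuple with $\|d\|<1$ is \emph{upper} if
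$$
BB^*+II^*\geq\gamma\;,\qquad C^*C+J^*J\leq\gamma'\;,
$$
and \emph{lower} if both inequalities are reversed. The substitution
\begin{equation}\label{eq:dual}
(V,V',B,C,d,I,J)\mapsto(V',V,C^*,B^*,d^*,J^*,I^*)
\end{equation}
exchanges upper with lower, and unframed subrepresentations with unframed quotients.

\begin{lemma}\label{le:split}
An unframed quotient of an upper quintuple is upper. An unframed subrepresentation of a lower quintuple is lower. In both cases, if it satisfies \eqref{eq:real}, then it is an orthogonal direct summand.
\end{lemma}

\begin{proof}
We treat quotients; the other case is the same after \eqref{eq:dual}. Let $\Pi,\Pi'$ be the projections onto $S^\perp,S'^\perp$, and mark the data of the quotient with an index $0$. We have $\Pi B_i=\Pi B_i\Pi'$, $\Pi'd=\Pi'd\Pi$ and $\Pi I=0$. Hence, on $S^\perp$,
$$
B_0B_0^*\geq\Pi\gamma\Pi\geq(1-\Pi d^*d\Pi)^{-1}\geq\gamma_0\;.
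$$
The inequality $C^*C\leq\gamma'$ is equivalent to $C(1-dd^*)C^*\leq1$. Compressing it gives $C_0(1-d_0d_0^*)C_0^*\leq1$, that is, $C_0^*C_0\leq\gamma_0'$.

If $B_0B_0^*=\gamma_0$, then $\Pi d^*d\Pi=d_0^*d_0$. So $dS^\perp\subset S'^\perp$, and $\gamma'$ restricts to $\gamma_0'$. If also $C_0^*C_0=\gamma_0'$, then $\Pi'(C^*C+J^*J)\Pi'\leq C_0^*C_0$. This forces $B_iS'^\perp\subset S^\perp$ and $JS'^\perp=0$.
\end{proof}

\begin{lemma}\label{le:trace}
Consider a non-zero quintuple with $W=0$ which satisfies \eqref{eq:cx}.
\begin{itemize}
\item[i)] If it is lower, then $B_2$ is not surjective. If moreover $k\leq k'$, then \eqref{eq:real} holds.
\item[ii)] If it is upper and $B_2$ is not surjective, then it has a non-zero quotient which satisfies \eqref{eq:real} and has $B_2=0$ and $k=k'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tr\,\gamma-\tr\,\gamma'=k-k'$, we have
\begin{equation}\label{eq:trace}
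\tr(BB^*-\gamma)+\tr(\gamma'-C^*C)=(1-q^2)\tr(B_2^*B_2)+k'-k\;.
\end{equation}
In i) there is nothing to prove if $k>k'$. If $k\leq k'$, the two terms on the left are non-positive and the right hand side is non-negative. So \eqref{eq:real} holds, $B_2=0$ and $k=k'>0$.

In ii) put $U:=\ker B_2^*\neq0$ and $U':=B_1^*U$. The adjoint of \eqref{eq:cx} gives $d^*U'\subset U$, so $(U,U')$ is a quotient. It is upper by Lemma~\ref{le:split}, and it has $B_2=0$ and $\dim U'\leq\dim U$. Equation \eqref{eq:trace} for this quotient gives the claim.
\end{proof}

\subsection{Point instantons and the existence problem}~\\
For $|\zeta|<1$, the scalar triple $T=(\sqrt{1-|\zeta|^2},0,\zeta)$ satisfies \eqref{eq:cond} with $r=0$ and $k=k'=1$. We call the corresponding connection a \emph{point instanton}.

\begin{prop}\label{pr:points}
Every instanton of rank zero is a direct sum of point instantons.
\end{prop}

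\begin{proof}
Its quintuple is both upper and lower. By Lemmas~\ref{le:split} and \ref{le:trace} and induction on the dimension, $T_2=0$ and $k=k'$. Now \eqref{eq:real} says that $T_1$ is invertible and
$$
T_1^*T_1+T_3^*T_3=1\;,\qquad T_1T_1^*+T_3T_3^*=1\;.
$$
Identify $V'$ with $V$ so that $T_1$ is positive. Then $T_3$ is normal and $T_1=(1-T_3^*T_3)^{1/2}$, and it suffices to diagonalize $T_3$.
\end{proof}

\begin{cor}
A Hermitian module of rank $r$ and charges $k,k'$ carries an instanton if and only if
$$
\tfrac12r\,t(t+1)+k(t+1)-k't\geq0\qquad\textup{for all}\quad t\in\Z\;.
$$
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:index} and Prop.~\ref{pr:van}. Conversely, if $r=0$ the condition gives $k=k'\geq0$, and a sum of $k$ point instantons has the required class.

If $r>0$, write $k'-k=rc+j$ with $0\leq j<r$. By \eqref{eq:indline}, the module $\B_c^{r-j}\oplus\B_{c+1}^j$ has the same $r$ and $k'-k$ as $\E$, and has $\ind\D_c=0$. So $[\E]$ is its class plus $n$ times the class of a point instanton, for some $n\in\Z$. A point instanton has $\ind\D_t=1$ for all $t$, so $n$ is the index of $\D_c$ on $\E$, which is non-negative. Since modules are determined by their classes, $\E$ carries a direct sum of monopoles and point instantons.
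\end{proof}

\subsection{A Hitchin--Kobayashi correspondence}~\\
We call a solution of \eqref{eq:cx} \emph{stable} if
\begin{itemize}
\item[(S1)] every non-zero unframed subrepresentation has $\dim S>\dim S'$;
\item[(S2)] on every unframed quotient, $B_2$ is surjective.
\end{itemize}
These conditions involve no inner products, and are invariant under $\mathcal G:=\mathrm{GL}(k)\times\mathrm{GL}(k')$. They are open, by compactness of Grassmannians. Condition (S1) is King's (see \cite[Sect.~1]{NY08}), while (S2) differs from its classical counterpart.

\begin{thm}\label{thm:HK}
Let $r\geq1$. A solution of \eqref{eq:cx} and \eqref{eq:real} is stable if and only if its instanton has no point instanton as a summand. Every stable $\mathcal G$-orbit contains a solution of \eqref{eq:real}, unique up to $\mathrm U(k)\times\mathrm U(k')$.

The moduli space of framed instantons without point summands is thereby homeomorphic to the quotient of the stable locus by $\mathcal G$. When non-empty, it is a complex manifold of dimension
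$$
r(k+k')-(k-k')^2\;.
$$
\end{thm}

\begin{proof}
\emph{Stability.} A point summand violates (S1). Conversely, if a solution violates (S1) or (S2), then Lemmas~\ref{le:split} and \ref{le:trace} give a non-zero summand with $W=0$. By Prop.~\ref{pr:points} there is then a point summand.

\smallskip
\emph{A fixed point problem.} Fix a stable quintuple. The row $(B,I)$ is surjective by (S2), and the column $(C,J)^t$ is injective by (S1). Moving in the $\mathcal G$-orbit amounts to changing the norms of $V,V'$ to $|u|_\mu^2:=\inner{u,\mu u}$ and $|v|_{\mu'}^2:=\inner{v,\mu'v}$, with $\mu,\mu'$ positive definite. For these norms, \eqref{eq:real} and $\|d\|<1$ are equivalent to $\mu=\Theta(\mu')$ and $\mu'=\Theta'(\mu)$, where
\begin{align*}
\Theta(\mu')&:=d^*\mu'd+\bigl(B\mu'^{-1}B^*+II^*\bigr)^{-1}\;,\\
\Theta'(\mu)&:=\bigl\{d\mu^{-1}d^*+(C^*\mu C+J^*J)^{-1}\bigr\}^{-1}\;.
\end{align*}
Here $\mu,\mu'$ act diagonally on $V^2,V'^2$. As quadratic forms,
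\begin{equation}\label{eq:var}
\begin{aligned}
\inner{u,\Theta(\mu')u}&=|du|^2_{\mu'}+\min\bigl\{|\mathbf v|_{\mu'}^2+|w|^2\;:\;u=B\mathbf v+Iw\bigr\}\;,\\
\inner{v,\Theta'(\mu)v}&=\min\bigl\{|u|_\mu^2+|C\tilde v|_\mu^2+|J\tilde v|^2\;:\;v=du+\tilde v\bigr\}\;.
\end{aligned}
\end{equation}

\smallskip
\emph{Uniqueness.} Given two fixed points, we may assume that they are $(1,1)$ and $(\mu,\mu')$. Suppose that the largest eigenvalue $\Lambda$ of $\mu\oplus\mu'$ exceeds $1$, and let $S\subset V$, $S'\subset V'$ be its eigenspaces. For $u\in S$, take $\mathbf v=B^*\gamma^{-1}u$ and $w=I^*\gamma^{-1}u$ in \eqref{eq:var}. Then
$$
\Lambda|u|^2\leq|du|_{\mu'}^2+|\mathbf v|_{\mu'}^2+|w|^2\leq\Lambda\bigl(|du|^2+|\mathbf v|^2+|w|^2\bigr)=\Lambda|u|^2\;.
$$
So $du$ and $B_i^*\gamma^{-1}u$ lie in $S'$, and $I^*\gamma^{-1}u=0$. For $v\in S'$, the choice $u=d^*v$, $\tilde v=\gamma'^{-1}v$ shows in the same way that $d^*v$ and $B_i\gamma'^{-1}v$ lie in $S$, and $J\gamma'^{-1}v=0$. In particular $\gamma$ preserves $S$ and $\gamma'$ preserves $S'$. Hence $(S,S')$ is a direct summand with $W=0$, contrary to stability. Thus $\mu\oplus\mu'\leq1$, and exchanging the two fixed points gives equality.

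\smallskip
\emph{Existence.} We use a finite-dimensional version of the regularization of Uhlenbeck and Yau \cite{UY86}. By \eqref{eq:var}, the map $\Theta$ is order preserving and satisfies $\Theta(\Lambda\mu')\leq\Lambda\Theta(\mu')$ for $\Lambda\geq1$, and so does $\Theta'$. Both are therefore non-expansive for Thompson's complete metric $\inf\{\log\Lambda:\Lambda^{-1}\mu\leq\tilde\mu\leq\Lambda\mu\}$ \cite{Tho63}. For $0<\varepsilon<1$, the map $\mu\mapsto\mu^{1-\varepsilon}$ is operator monotone and so is a strict contraction. Hence the equations
\begin{equation}\label{eq:eps}
\mu=\Theta(\mu')^{1-\varepsilon}\;,\qquad\mu'=\Theta'(\mu)^{1-\varepsilon}
\end{equation}
have a solution. We claim that the solutions of \eqref{eq:eps} and their inverses are bounded, uniformly for $0\leq\varepsilon<1$ and for quintuples near the given one. Letting $\varepsilon\to0$ then gives a fixed point. By uniqueness, the claim also shows that the fixed point depends continuously on the quintuple.

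Suppose that $\Lambda:=\|\mu\oplus\mu'\|\to\infty$ along a sequence of solutions whose quintuples converge to the given one. After passing to a subsequence, $(\mu,\mu')/\Lambda$ converges to a non-zero pair of positive semidefinite forms. We write $|\cdot|_\infty$ for the associated seminorms. From \eqref{eq:eps} we have $\mu\leq\Theta(\mu')+1$ and $\mu'\leq\Theta'(\mu)+1$. Dividing by $\Lambda$ and using \eqref{eq:var}, we get in the limit
\begin{align}
|u|_\infty^2&\leq|du|_\infty^2+|\mathbf v|_\infty^2&&\textup{whenever}\quad u=B\mathbf v+Iw\;,\label{eq:lim1}\\
|du+v|_\infty^2&\leq|u|_\infty^2+|Cv|_\infty^2&&\textup{for all}\quad u\in V,\ v\in V'\;.\label{eq:lim2}
\end{align}
Applying \eqref{eq:lim2} to $(1-\delta)u$ and $\delta\,du$ gives $|du|_\infty^2\leq(1-\delta)^2|u|_\infty^2+\delta^2|Cdu|_\infty^2$. So $|du|_\infty\leq|u|_\infty$, with strict inequality if $|u|_\infty\neq0$. Together with \eqref{eq:lim1}, this shows that the null spaces of the seminorms form a subrepresentation containing $\im I$.

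The quotient is non-zero and has $\|d\|<1$ for the induced norms. On it, \eqref{eq:lim1} reads $B^*\gamma^{-1}B\leq1$, that is, $BB^*\leq\gamma$. Since $\sup_u(|du+v|^2-|u|^2)=\inner{v,\gamma'v}$, the inequality \eqref{eq:lim2} reads $\gamma'\leq C^*C$. The quotient is thus lower, and Lemma~\ref{le:trace}~i) contradicts (S2).

Suppose instead that the inverses are unbounded. The pair $(\mu'^{-1},\mu^{-1})$ solves \eqref{eq:eps} for the data \eqref{eq:dual}. The same limit therefore gives a non-zero unframed subrepresentation which is upper for suitable inner products. By (S1), $B_2$ is not surjective on it. By Lemmas~\ref{le:trace}~ii) and \ref{le:split}, it has a non-zero direct summand with $k=k'$. This contradicts (S1), and the claim is proved.

\smallskip
\emph{Smoothness.} For the undeformed quiver compare \cite[Sect.~2]{NY08}. The cokernel of the linearization of \eqref{eq:cx} is dual to the space of maps $\rho:V\to V'$ such that
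$$
J\rho=0\;,\quad\rho I=0\;,\quad q\,dB_2\rho=\rho B_2d\;,\quad dB_1\rho=q\,\rho B_1d\;,\quad B_1\rho B_2=q\,B_2\rho B_1\;.
$$
Suppose that such a $\rho$ has rank $n>0$. The spaces $S':=\im\rho$ and $S:=B_1S'+B_2S'$ form an unframed subrepresentation, so $\dim S>n$. The spaces $U:=\ker\rho$ and $U':=\ker\rho B_1\cap\ker\rho B_2$ form a subrepresentation containing $\im I$, so $\dim V'/U'\geq n$ by (S2). In the sequence
$$
V'/U'\xrightarrow{\ (\rho B_2,\,-q\rho B_1)^t\ }S'\oplus S'\xrightarrow{\ B\ }S
$$
the first map is injective, the second is surjective, and the composition is zero. Hence $\dim S+\dim V'/U'\leq2n$, a contradiction. So the stable locus is a complex manifold of dimension $2kk'+r(k+k')$.

The fixed point $(\mu,\mu')$ defines a continuous equivariant map from the stable locus to $\mathcal G/(\mathrm U(k)\times\mathrm U(k'))$. So $\mathcal G$ acts properly, and the two quotients in the statement are homeomorphic. The stabilizer of a stable solution of \eqref{eq:real} is unitary, by uniqueness. It is trivial, since an eigenspace with eigenvalue different from $1$ would be a summand with $W=0$. The quotient is thus a complex manifold, and subtracting $k^2+k'^2$ gives its dimension.
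\end{proof}

For $r=2$ and $k=k'$, the real dimension is $8k$, as in the classical case. In rank one the situation is not classical, and resembles that on the Moyal plane \cite{NS98}. We call an instanton \emph{irreducible} if it is not an orthogonal sum of two non-zero instantons.

\begin{cor}
Let $\E$ have rank one, and put $c:=k'-k$ and $n:=k-\frac12c(c-1)$. If $n<0$, there is no instanton on $\E$. If $n=0$, the only one up to gauge equivalence is the monopole on $\B_c$. If $n>0$, the gauge classes of irreducible instantons on $\E$ form a non-empty complex manifold of dimension $2n$.
\end{cor}

\begin{proof}
By \eqref{eq:index}, $\ind\D_c=\ind\D_{c-1}=n$. After twisting by $\B_{-c}$ we may thus assume that $k=k'=n$. The cases $n\leq0$ follow from Theorem~\ref{thm:main}. In rank one all framings are equivalent, and an instanton is irreducible exactly when it has no point summand. By Theorem~\ref{thm:HK}, it remains to give one example. In orthonormal bases $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$, let
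$$
T_1=0\;,\qquad T_2v_j=q^{j-1}u_j\;,\qquad T_3v_j=\sqrt{1-q^{2j-2}}\,u_{j-1}\;.
$$
Then $T_2\gamma'T_2^*=1$, and $1-q^2T_2^*\gamma T_2$ is $1-q^{2n}$ times the projection onto $v_n$. So \eqref{eq:cx} and \eqref{eq:real} hold with $W=\C$ and $I=0$. There is no point summand, since $T_2$ is invertible.
\end{proof}

\section{Concluding remarks}
The deformation parameter appears in just one entry of the matrix \eqref{eq:M}. That entry removes all bubbling except at the classical point, and the small instantons of $\CP^2$ reappear as smooth solutions of rank one and rank zero.

We have not identified the stable quintuples of Theorem~\ref{thm:HK} with sheaves on a noncommutative blown-up plane, although \eqref{eq:cx} suggests such a description. Nor do our results cover the opposite orientation of $\CP^2_q$, where anti-selfduality is a Hermitian Yang--Mills equation. That problem, and its version on $\CP^n_q$ raised in \cite{DL10}, require other methods.

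\appendix

\section{Proofs of Lemmas~\ref{le:smooth} and \ref{le:fred}}\label{app}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
Call $n_1+n_2$ the length of a block. By the Schur orthogonality relations there is a constant $C$ such that $\|a\|_{C^*}\leq C^\ell\|a\|$ on blocks of length $\ell$. Multiplication by such an $a$ changes lengths by at most $\ell$, so its operator norm for $\|\cdot\|_s$ is at most $(2\ell+1)q^{-|s|\ell/2}C^\ell\|a\|$. The components of an element of $\A$ decay faster than any exponential in $\ell$. Hence $\A$ is a $*$-subalgebra of $C(\mathrm{SU}_q(3))$ which acts boundedly for each Sobolev norm. It is stable under $e,f,X,Y$ by (a) and (b), and $\B$ is dense in $C(\CP^2_q)$ since it contains the coordinate algebra.

For a matrix $a$ over $\B$, let $|a|_n$ be the maximum of $\|Da\|_{C^*}$ over the words $D$ of length at most $n$ in $e,f,X,Y$. By \eqref{eq:spec} and the estimate above, these norms define the same topology as the Sobolev norms. For $n\geq1$ the Leibniz rules give
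$$
|ab|_n\leq C_n\bigl(|a|_n|b|_{n-1}+|a|_{n-1}|b|_n\bigr)\;.
$$
As in \cite{BC91}, the numbers $\varrho_n:=\lim_j|a^j|_n^{1/j}$ then satisfy $\varrho_n^2\leq\varrho_n\varrho_{n-1}$, so they all equal $\varrho_0$. Thus the Neumann series of $a$ converges in every norm when $\|a\|_{C^*}<1$. By density, a matrix over $\B$ which is invertible over $C(\CP^2_q)$ is invertible over $\B$. Closure under holomorphic functional calculus follows, $\B$ being a Fr\'echet algebra.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:fred}]
We say that an operator has order $n$ if it is bounded from $\|\cdot\|_{s+n}$ to $\|\cdot\|_s$ for every $s$. Operators of order $-1$ are compact on each Sobolev completion. Let $D_0$ be the operator for the trivial connection, which has order $1$ by (b). Let $Q$ be its inverse, extended by zero on the exceptional blocks; it has order $-1$.

The projection $p$ commutes with $e$ and $f$. By \eqref{eq:leib} and Lemma~\ref{le:smooth}, $D_0p-pD_0$ has order $0$. By \eqref{eq:pot}, so has $D-pD_0$. Hence $pQ$ is a two-sided inverse of $D$ modulo operators of order $-1$. It follows that $D$ is Fredholm between Sobolev completions, and that $w$ is smooth whenever $Dw$ is. The same holds for $D^\dag$, which gives the statements about kernels and ranges.

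A change of connection alters $D$ by an operator of order $0$, which does not affect the index. So the index depends only on the isomorphism class of $\E$. It is additive under direct sums, and therefore factors through $K_0(\B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHM} M.F.~Atiyah, V.G.~Drinfeld, N.J.~Hitchin and Yu.I.~Manin, \emph{Construction of instantons}, Phys. Lett. A 65 (1978), 185--187.

\bibitem{AHS78} M.F.~Atiyah, N.J.~Hitchin and I.M.~Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.

\bibitem{BC91} B.~Blackadar and J.~Cuntz, \emph{Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory 26 (1991), 255--282.

\bibitem{BL09} S.~Brain and G.~Landi, \emph{Families of monads and instantons from a noncommutative ADHM construction}, arXiv:0901.0772.

\bibitem{BvS10} S.~Brain and W.D.~van Suijlekom, \emph{The ADHM construction of instantons on noncommutative spaces}, arXiv:1008.4517.

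\bibitem{Buc86} N.P.~Buchdahl, \emph{Instantons on $\CP_2$}, J. Differential Geom. 24 (1986), 19--52.

\bibitem{CG84} E.~Corrigan and P.~Goddard, \emph{Construction of instanton and monopole solutions and reciprocity}, Ann. Physics 154 (1984), 253--279.

\bibitem{DDL08} F.~D'Andrea, L.~Dabrowski and G.~Landi, \emph{The noncommutative geometry of the quantum projective plane}, Rev. Math. Phys. 20 (2008), 979--1006.

\bibitem{DL10} F.~D'Andrea and G.~Landi, \emph{Anti-selfdual connections on the quantum projective plane: monopoles}, Commun. Math. Phys. 297 (2010), 841--893; arXiv:0903.3551.

\bibitem{DL15} F.~D'Andrea and G.~Landi, \emph{Anti-selfdual connections on the quantum projective plane: instantons}, Commun. Math. Phys. 333 (2015), 505--540; arXiv:1305.1246.

\bibitem{Don84} S.K.~Donaldson, \emph{Instantons and geometric invariant theory}, Commun. Math. Phys. 93 (1984), 453--460.

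\bibitem{Don85} S.K.~Donaldson, \emph{Vector bundles on the flag manifold and the Ward correspondence}, in: Geometry Today, Progr. Math. 60, Birkh\"auser, 1985, 109--119.

\bibitem{FJ03} I.~Frenkel and M.~Jardim, \emph{Quantum instantons with classical moduli spaces}, arXiv:math/0205118.

\bibitem{HN13} M.~Hamanaka and T.~Nakatsu, \emph{ADHM construction of noncommutative instantons}, arXiv:1311.5227.

\bibitem{HK06} I.~Heckenberger and S.~Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra 305 (2006), 704--741.

\bibitem{HS02} J.H.~Hong and W.~Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Commun. Math. Phys. 232 (2002), 157--188.

\bibitem{KKO01} A.~Kapustin, A.~Kuznetsov and D.~Orlov, \emph{Noncommutative instantons and twistor transform}, Commun. Math. Phys. 221 (2001), 385--432.

\bibitem{Kin89} A.D.~King, \emph{Instantons and holomorphic bundles on the blown-up plane}, D.Phil. thesis, Oxford, 1989.

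\bibitem{KS97} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{MS09} Y.~Maeda and A.~Sako, \emph{Noncommutative deformation of spinor zero mode and ADHM construction}, arXiv:0910.3441.

\bibitem{NY08} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. I. A quiver description}, arXiv:0802.3120.

\bibitem{NS98} N.~Nekrasov and A.~Schwarz, \emph{Instantons on noncommutative $\R^4$, and $(2,0)$ superconformal six dimensional theory}, Commun. Math. Phys. 198 (1998), 689--703.

\bibitem{Tho63} A.C.~Thompson, \emph{On certain contraction mappings in a partially ordered vector space}, Proc. Amer. Math. Soc. 14 (1963), 438--443.

\bibitem{UY86} K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}

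\end{document}
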